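\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\huaL}{\mathcal{L}}
\newcommand{\huaC}{\mathcal{C}}
\newcommand{\huaM}{\mathcal{M}}
\newcommand{\huaW}{\mathcal{W}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\WRep}{\mathsf{WRep}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\su}{\mathsf{l}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Additivity of twists and actions of monoidal categories]{Additivity of twists and actions of monoidal categories on weak representations}
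\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pei, Sheng, Tang and Zhao proved that a crossed homomorphism from a Lie-Rinehart algebra $\huaL$ to $\g\ot A$ makes the weak representations of $\huaL$ a left module category over the representations of the Lie algebra $\g$. We give a short, self-contained proof. A weak representation on which $\g$ acts by endomorphisms can be twisted by the crossed homomorphism, and successive twists by commuting actions add up. The theorem follows from this additivity. The same proof covers Leibniz pairs and is valid over any commutative ground ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to deduce the main theorem of \cite{PSTZ}, which unifies many constructions of modules over Lie algebras of vector fields, from one elementary lemma on twisting.

\subsection{Shen-Larsson functors and module categories}
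Shen \cite{Sh} and Larsson \cite{La} attached a module over the Witt algebra to each $\gl_n$-module $V$, by tensoring $V$ with the algebra of functions. Liu, Lu and Zhao \cite{LLZ} allowed any module over the Weyl algebra as the second factor. Pei, Sheng, Tang and Zhao \cite{PSTZ} identified the datum behind these constructions as a crossed homomorphism $H:\huaL\to\g\ot A$, where $\huaL$ is a Lie-Rinehart algebra over $A$. Their main theorem \cite[Theorem 3.26]{PSTZ} states that $H$ induces an action $F_H(V,M)=V\ot M$ of the monoidal category $\Rep_\K(\g)$ on the category $\WRep_\K(\huaL)$ of weak representations.

Their proof begins with the semidirect product Lie-Rinehart algebra $\huaL\ltimes(\g\ot A)$. It checks that $V\ot M$ is a weak representation of this algebra, shows that the graph of $H$ is a weak homomorphism, and pulls back along the graph. Three further computations on elements then treat morphisms, associativity and the unit. Recently Dai, Futorny and Gao \cite{DFG} extended the theorem to Lie-Rinehart monoids in a linear symmetric monoidal category, by means of string diagrams. We do not consider that extension here.

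When $A$ is unital, another possible route is to write $V\ot M\cong(V\ot A)\ot_AM$ and use the monoidal structure $\ot_A$, which Billig and Nilsson \cite[Section 2]{BN} describe for vector fields on an affine variety. One must then still construct the action on $V\ot A$, and in addition justify the action on balanced tensor products and prove that $V\mapsto V\ot A$ is monoidal.

\subsection{Twists}
We split $F_H$ into two steps. The first is tensoring with the underlying space of $V$, and does not involve $H$. The second involves no tensor product of representations: if $\g$ acts on a weak representation $N$ by endomorphisms $\theta(g)$, then $H$ produces a new weak representation $N^\theta$ on the same $A$-module. The correction term is linear in $\theta$, so
\[
(N^{\theta})^{\eta}=N^{\theta+\eta},\qquad N^0=N
\]
for commuting actions $\theta$ and $\eta$. Since $\g$ acts on $V_1\ot V_2$ by a sum of two commuting actions, and on $\K$ by zero, these equalities are exactly the associativity and unit constraints. Only one commutator computation remains. No semidirect product, enveloping algebra or tensor product over $A$ is needed.

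Twisting itself is an old idea. The commutator computation is the classical formula for the curvature of a connection altered by a $1$-form; see \cite{DSV} for the general procedure of twisting by a Maurer-Cartan element. Its closest precedents in the present setting are the twisted action of Lue \cite{Lue}, recalled in \cite[Lemma 2.6]{PSTZ}, the rank one twists of \cite[Corollary 4.6]{PSTZ}, and the twists of gauge modules by closed $1$-forms of Billig, Nilsson and Zaidan \cite[Section 3]{BNZ}. Our contribution is to obtain the whole module category structure from the additivity of twists. No result of the cited papers is used in the proof.

\subsection{Outline of the paper}
Section \ref{sec:twist} contains the definitions and the twisting lemma (Lemma \ref{lem:twist}). In Section \ref{sec:action} we deduce the main theorem (Theorem \ref{thm:main}), for Lie-Rinehart algebras and Leibniz pairs at once. Section \ref{sec:witt} illustrates it with Lie algebras of Witt type, and Section \ref{sec:conclusion} concludes the paper.

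Throughout, $\K$ is a commutative ring with unit; in \cite{PSTZ} it is an algebraically closed field of characteristic $0$. All algebras, modules, maps and unadorned tensor products are over $\K$. The algebra $A$ is commutative and associative, and need not have a unit. Statement numbers in \cite{PSTZ} refer to the arXiv version.

\section{Twisting by crossed homomorphisms}\label{sec:twist}

In this section we first fix the terminology, and then prove the lemma on which everything rests.

\subsection{Weak representations and crossed homomorphisms}

\begin{defi}[\cite{FGV,Ri}]
A {\bf Leibniz pair} over $A$ is a Lie algebra $\huaL$ with a Lie algebra homomorphism $\alpha:\huaL\to\Der_\K(A)$. It is a {\bf Lie-Rinehart algebra} if, in addition, $\huaL$ is an $A$-module, $\alpha$ is $A$-linear, and $[x,ay]=a[x,y]+\alpha(x)(a)y$ for all $x,y\in\huaL$ and $a\in A$.
\end{defi}

An element of $A$ and the operator by which it acts on an $A$-module will be denoted by the same letter.

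\begin{defi}[\cite{PSTZ}]
A {\bf weak representation} $(N;\rho)$ of $\huaL$ is an $A$-module $N$ with a Lie algebra homomorphism $\rho:\huaL\to\gl_\K(N)$ satisfying the Leibniz rule
\begin{equation}\label{eq:leibniz}
[\rho(x),a]=\alpha(x)(a),\qquad\forall x\in\huaL,\ a\in A.
\end{equation}
A {\bf morphism} of weak representations is an $A$-linear map intertwining the actions of $\huaL$. The resulting category is denoted by $\WRep_\K(\huaL)$.
\end{defi}

This definition makes sense for every Leibniz pair. In that generality, weak representations are called admissible representations in \cite{PSTZ}.

For a Lie algebra $\g$, we equip $\g\ot A$ with the bracket and the $\huaL$-action
\[
[g\ot a,h\ot b]=[g,h]\ot ab,\qquad x\cdot(g\ot a)=g\ot\alpha(x)(a).
\]

\begin{defi}[\cite{Lue}]
A linear map $H:\huaL\to\g\ot A$ is a {\bf crossed homomorphism} if
\begin{equation}\label{eq:crossed}
H[x,y]=x\cdot Hy-y\cdot Hx+[Hx,Hy],\qquad\forall x,y\in\huaL.
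\end{equation}
\end{defi}

\subsection{The twisting lemma}
Fix a Leibniz pair $\huaL$ and a crossed homomorphism $H:\huaL\to\g\ot A$.

\begin{defi}
A {\bf symmetry} of a weak representation $N=(N;\rho)$ is a representation $\theta:\g\to\gl_\K(N)$ such that every $\theta(g)$ commutes with $A$ and with $\rho(\huaL)$. The {\bf twist} of $N$ by $\theta$ is
\[
N^\theta:=(N;\ \rho+\hat\theta\circ H),\qquad\text{where}\quad \hat\theta(g\ot a):=\theta(g)\,a .
\]
The $A$-module structure is left unchanged. In particular, $N^0=N$.
\end{defi}

\begin{lem}\label{lem:twist}
Let $\theta$ be a symmetry of a weak representation $N$.
\begin{itemize}
\item[(a)] $N^\theta$ is a weak representation.
\item[(b)] A morphism $f:N\to N'$ that intertwines $\theta$ with a symmetry $\theta'$ of $N'$ is also a morphism $N^\theta\to (N')^{\theta'}$.
\item[(c)] Let $\eta$ be a symmetry of $N$ with $[\theta(\g),\eta(\g)]=0$. Then $\eta$ is a symmetry of $N^\theta$, the sum $\theta+\eta$ is a symmetry of $N$, and $(N^\theta)^\eta=N^{\theta+\eta}$.
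\end{itemize}
\end{lem}

\begin{proof}
(a) The operator $\hat\theta(Hx)$ commutes with $A$, so adding it to $\rho(x)$ preserves \eqref{eq:leibniz}. Since $\theta(\g)$ commutes with $A$ and $\rho(\huaL)$, and $A$ is commutative, we have
\[
[\rho(x),\theta(g)a]=\theta(g)\,\alpha(x)(a),\qquad [\theta(g)a,\theta(h)b]=\theta([g,h])\,ab .
\]
That is, $[\rho(x),\hat\theta u]=\hat\theta(x\cdot u)$ and $[\hat\theta u,\hat\theta w]=\hat\theta[u,w]$ for $u,w\in\g\ot A$. Hence
\begin{equation}\label{eq:curvature}
[\rho(x)+\hat\theta Hx,\ \rho(y)+\hat\theta Hy]=\rho([x,y])+\hat\theta\big(x\cdot Hy-y\cdot Hx+[Hx,Hy]\big),
\end{equation}
and by \eqref{eq:crossed} the right side is $\rho([x,y])+\hat\theta H[x,y]$.

(b) The map $f$ intertwines the operators $\rho(x)$, $\theta(g)$ and $a$ with their counterparts on $N'$, and the twisted action is a sum of products of these operators.

(c) Applying (b) to $f=\eta(g)$ shows that $\eta$ is a symmetry of $N^\theta$. A sum of two commuting representations is a representation, so $\theta+\eta$ is a symmetry of $N$. On both $(N^\theta)^\eta$ and $N^{\theta+\eta}$, the Lie algebra $\huaL$ acts by $\rho+\hat\theta\circ H+\hat\eta\circ H$.
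\end{proof}

\section{Left module categories from twists}\label{sec:action}

In this section we recall the axioms of a module category and derive the main theorem from Lemma \ref{lem:twist}.

The category $\Rep_\K(\g)$ of representations of $\g$ is monoidal. The product of $(V_1;\theta_1)$ and $(V_2;\theta_2)$ is $(V_1\ot V_2;\theta_1\ot\Id+\Id\ot\theta_2)$, the unit is $(\K;0)$, and the constraints are those of $\K$-modules.

\begin{defi}[\cite{EGNO}]
Let $\huaC$ be a monoidal category with unit $\mathbf 1$, associativity constraint $\sa^{\huaC}$ and right unit constraint $\mathsf r$. A {\bf left module category} over $\huaC$ is a category $\huaM$ with a bifunctor $F:\huaC\times\huaM\to\huaM$ and natural isomorphisms
\[
\sa_{X,Y,M}:F(X\ot Y,M)\to F(X,F(Y,M)),\qquad \su_M:F(\mathbf 1,M)\to M,
\]
which satisfy the pentagon and triangle identities
\begin{align}
\sa_{X,Y,F(Z,M)}\circ\sa_{X\ot Y,Z,M}&=F(\Id_X,\sa_{Y,Z,M})\circ\sa_{X,Y\ot Z,M}\circ F(\sa^{\huaC}_{X,Y,Z},\Id_M),\label{eq:pentagon}\\
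F(\Id_X,\su_M)\circ\sa_{X,\mathbf 1,M}&=F(\mathsf r_X,\Id_M).\label{eq:triangle}
\end{align}
\end{defi}

The following is \cite[Theorems 3.26 and 3.36]{PSTZ}, over an arbitrary ground ring.

\begin{thm}\label{thm:main}
Let $\huaL$ be a Lie-Rinehart algebra, or any Leibniz pair, over $A$. Let $\g$ be a Lie algebra and $H:\huaL\to\g\ot A$ a crossed homomorphism. Then $\WRep_\K(\huaL)$ is a left module category over $\Rep_\K(\g)$, with the following structure.
\begin{itemize}
\item For $(V;\theta)\in\Rep_\K(\g)$ and $(M;\rho)\in\WRep_\K(\huaL)$, the object $F_H(V,M)$ is $V\ot M$, with $a(v\ot m)=v\ot am$ and
\begin{equation}\label{eq:action}
x(v\ot m)=v\ot\rho(x)m+\sum_i\theta(g_i)v\ot a_im,\qquad\text{where } Hx=\sum_i g_i\ot a_i .
\end{equation}
On morphisms, $F_H(\psi,\phi)=\psi\ot\phi$.
\item The constraints are $\sa\big((v_1\ot v_2)\ot m\big)=v_1\ot(v_2\ot m)$ and $\su(k\ot m)=km$.
\end{itemize}
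\end{thm}

\begin{proof}
Write $V\ot M$ for the untwisted weak representation, in which $A$ and $\huaL$ act on the factor $M$ alone. Then $\theta\ot\Id$ is a symmetry of $V\ot M$, and \eqref{eq:action} says that
\[
F_H(V,M)=(V\ot M)^{\theta\ot\Id}.
\]
By Lemma \ref{lem:twist}(a), this is a weak representation. The map $\psi\ot\phi$ is a morphism of the untwisted objects and intertwines their symmetries, so $F_H(\psi,\phi)$ is a morphism by Lemma \ref{lem:twist}(b).

Use $\sa$ to identify the untwisted objects $(V_1\ot V_2)\ot M$ and $V_1\ot(V_2\ot M)$, and call the result $N$. Let $\theta_1$ and $\theta_2$ be the commuting symmetries of $N$ given by the actions of $\g$ on $V_1$ and on $V_2$. Tensoring \eqref{eq:action} with $\Id_{V_1}$ gives $V_1\ot F_H(V_2,M)=N^{\theta_2}$. Therefore, by Lemma \ref{lem:twist}(c),
\[
F_H\big(V_1,F_H(V_2,M)\big)=(N^{\theta_2})^{\theta_1}=N^{\theta_1+\theta_2}=F_H(V_1\ot V_2,M).
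\]
Likewise, $\su$ identifies $F_H(\K,M)$ with $M^0=M$. Thus $\sa$ and $\su$ are isomorphisms of weak representations.

The remaining axioms are equalities between underlying linear maps, in which $H$ does not appear. The assignment $(\psi,\phi)\mapsto\psi\ot\phi$ preserves identities and composition, and $\sa$ and $\su$ are natural for all linear maps. Both sides of \eqref{eq:pentagon} send $((v_1\ot v_2)\ot v_3)\ot m$ to $v_1\ot(v_2\ot(v_3\ot m))$, and both sides of \eqref{eq:triangle} send $(v\ot k)\ot m$ to $v\ot km$.
\end{proof}

\begin{rmk}
Suppose that $\K$ is a field and $A$ is unital. Then the hypothesis on $H$ is also necessary. Indeed, \eqref{eq:curvature} holds for every linear map $H$. So if \eqref{eq:action} defines a representation of $\huaL$ on $V\ot M$, the difference $u$ of the two sides of \eqref{eq:crossed} acts by zero on $V\ot M$. For $V=U(\g)$ and $(M;\rho)=(A;\alpha)$, it sends $1\ot1$ to $u\in\g\ot A\subset U(\g)\ot A$. Hence $u=0$.
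\end{rmk}

\section{Lie algebras of Witt type}\label{sec:witt}

In this section we recall how the Shen-Larsson functors arise from Theorem \ref{thm:main}. The crossed homomorphism is that of \cite[Lemma 4.14]{PSTZ}.

\begin{ex}
Let $A$ be unital, with commuting derivations $\partial_1,\dots,\partial_n$, and let $\huaW$ be the free $A$-module on $\partial_1,\dots,\partial_n$. It is a Lie-Rinehart algebra, with
\[
[X,Y]=\sum_j\big(X(b_j)-Y(a_j)\big)\partial_j\qquad\text{for } X=\sum_ja_j\partial_j,\quad Y=\sum_jb_j\partial_j .
\]
Let $HX\in\gl_n\ot A$ be the matrix with entries $(HX)_{ij}=\partial_i(a_j)$. Then
\[
\partial_i\big(X(b_j)\big)=X(\partial_ib_j)+\sum_k\partial_i(a_k)\,\partial_k(b_j)=\big(X\cdot HY+(HX)(HY)\big)_{ij}.
\]
Subtracting the same identity with $X$ and $Y$ exchanged gives \eqref{eq:crossed}. Thus $\Rep_\K(\gl_n)$ acts on $\WRep_\K(\huaW)$ by
\[
X(v\ot m)=v\ot\rho(X)m+\sum_{i,j}\theta(E_{ij})v\ot\partial_i(a_j)m ,
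\]
where the $E_{ij}$ are the matrix units. If $A$ is an algebra of polynomials or Laurent polynomials and $M=A$, these are the modules of Shen and Larsson. If $M$ is a module over the Weyl algebra, they are the modules of \cite{LLZ}.
\end{ex}

\section{Conclusion}\label{sec:conclusion}

The action of $\Rep_\K(\g)$ on weak representations is the ordinary tensor product followed by a twist. The crossed homomorphism equation is used once, to show that a twist is again a representation, and the associativity of the action is the additivity of twists. A natural further question is whether the same splitting also shortens the results on comodules and bimodule categories in \cite{DFG}.

\end{document}
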